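\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\title{On the reductions of geometric $p$-adic representations
of conductor $1$ of $G_{\Q}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textit{R\'esum\'e.} Tout corps de nombres de discriminant premier $\pm p$ et de
degr\'e au moins $4$ est d\'ecoup\'e par la r\'eduction modulo $p$ d'un syst\`eme
compatible de conducteur $1$. Nous construisons aussi, sans ramification
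auxiliaire, des d\'eformations symplectiques attach\'ees \`a des repr\'esentations
paires ou non autoduales.

\textit{Summary.} Every number field of prime discriminant $\pm p$ and degree at
least $4$ is cut out by the reduction modulo $p$ of a compatible system of
conductor $1$. We also construct, with no auxiliary ramification, symplectic
deformations attached to even or non-self-dual representations.

\section{Introduction and statement of the main results.}

Let $p$ be a prime. Write $G_p\subset G_\Q$ for a decomposition group at $p$, $c$ for
a complex conjugation, $\chi$ for the $p$-adic cyclotomic character and $\omega$ for
its reduction. The Hodge--Tate weight of $\chi$ is $1$. A $p$-adic representation of
$G_\Q$ is \emph{geometric of conductor $1$} if it is crystalline at $p$ and
unramified at all other primes (\cite{FM}). A compatible system has conductor $1$ if
all its members do.

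Such representations are scarce in low weight. Fontaine and Abrashkin proved this for
small $p$ (see \cite{Fo}). Wintenberger \cite{W} and Dieulefait \cite{D} proved it in
dimension $2$ for large $p$, by passing to a companion at a small prime. Their
argument became one of the steps in the proof of Serre's conjecture (\cite{KW}). In
every weight, the Zariski closure of the image is connected (\cite{W}, lemme 1). Hence
no tensor construction on these representations contains a non-trivial Artin
representation.

We consider the opposite question: \emph{which number fields unramified outside $p$
are cut out by reductions of geometric representations of conductor $1$?} For abelian
fields the answer is all of them, by the Kronecker--Weber theorem. Serre's conjecture
gives the same answer for the fields attached to odd irreducible representations of
dimension $2$ modulo $p$. We show that, in spite of connectedness, one also obtains
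fields whose Galois group is not of Lie type in characteristic $p$, and that no
condition at infinity is needed.

For $p\geq 13$, let $f$ be the normalized cusp form of level $1$ and weight $12$, or
of weight $16$ if $p\in\{23,691\}$. Let $\tau$ be its representation modulo $p$.

\begin{theo}\label{main}
Let $p\geq 13$. Let $\sigma:G_\Q\to \mathrm{O}_n(\overline{\F}_p)$ be continuous and
unramified outside $p$, with image of order prime to $p$. Suppose that its restriction
to $G_{\Q(\zeta_p)}$ is irreducible. Then $\sigma\otimes\tau$ is the reduction of a
representation $\rho:G_\Q\to\GSp_{2n}(\overline{\Z}_p)$ such that:

- $\rho$ is geometric of conductor $1$, with distinct Hodge--Tate weights;

- $\rho$ belongs to a pure compatible system of conductor $1$;

- $\rho$ is a subquotient of a Tate twist of the cohomology of a smooth projective
$\Q$-scheme.
\end{theo}

In section 3 we deduce the statement of the summary, and its analogue for simple
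Galois groups of order prime to $p$.

The proof uses the lifting method of Khare and Wintenberger \cite{KW}, in the form
given to it in \cite{BLGGT} and \cite{BG}. Boxer, Calegari and Gee \cite{BCG} applied
that method in conductor $1$ to symmetric powers of modular representations. The idea
of reaching an even representation through a tensor construction is due to Calegari
\cite{Ca}. The analogue of our question for local fields was settled by Gao and Liu
\cite{GL}.

That method needs an irreducible, odd, self-dual residual representation. Given an
arbitrary $V$, one can form the odd symplectic representation
$V\oplus V^\vee\overline\mu$, where $\mu$ is an odd character. The usual lower bound
for the dimension of a deformation ring is then useless, because the extensions between
the two summands already account for it. Our second result is a lower bound which
discounts them.

Let $\F$ be a finite field of characteristic $p$ and let $\cO=W(\F)$. Let $S$ be a
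finite set of primes containing $p$, and let $G_S$ be the Galois group of the maximal
extension of $\Q$ unramified outside $S$ and $\infty$. Let $w\geq1$ be an integer with
$p\geq 2w+3$. Let $\mu=\varepsilon\chi^w:G_S\to\cO^*$, where $\varepsilon$ has finite
order and is unramified at $p$, and suppose that $\mu(c)=-1$.

\begin{theo}\label{second}
Let $V$ be an absolutely irreducible representation of $G_S$ over $\F$, of dimension
$n$. Suppose that it is Fontaine--Laffaille at $p$, with weights $h_1,\dots,h_n$ in
$[0,w]$. Let $n^+$ and $n^-$ be the dimensions of the eigenspaces of $c$. Assume that:

(a) the $2n$ integers $h_i$, $w-h_i$ are distinct;

(b) $\Sym^2V\otimes\overline\mu^{-1}\omega$ and
$\Sym^2V^\vee\otimes\overline\mu\omega$ have no non-zero invariants;

(c) each of the inequalities $h_i+h_j>w$ and $h_i+h_j<w$ holds for more than $n^+n^-$
pairs $i\leq j$.

Then $V\oplus V^\vee\overline\mu$ has a lift $\rho:G_S\to\GSp_{2n}(A)$ of multiplier
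$\mu$, Fontaine--Laffaille at $p$, where $A$ is a complete discrete valuation ring
with finite residue field. Moreover, one of the following holds:

(i) $A$ has characteristic $0$, so that $\rho$ is geometric, unramified outside $S$
and crystalline with weights $h_i$, $w-h_i$;

(ii) $A$ has characteristic $p$, and some trace of $\rho$ is transcendental over $\F$.
\end{theo}

The hypotheses hold for every even, absolutely irreducible, non-dihedral representation
of dimension $2$ with Fontaine--Laffaille weights $(0,k-1)$, where
$3\leq k\leq(p-3)/2$ (corollary \ref{even}). Fakhruddin, Khare and Patrikis \cite{FKP}
lift reducible representations, but they add ramified primes. When $V$ occurs in the
cohomology of an arithmetic group, congruences of this shape appear in Scholze's work
\cite{Sc}. Here no automorphy is assumed.

\textit{Remark.} These results are only a partial answer to the question. Theorem
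\ref{main} says nothing about wildly ramified fields. In theorem \ref{second}, case
(ii) is excluded by the expected analogue for number fields of de Jong's finiteness
conjecture, but I do not prove that it cannot occur. Nothing is proved here about
Tate's question on $p$-divisible groups over $\Z$, of which \cite{W} treats the case of
rank $2$.

\section{Proof of theorem \ref{main}.}

\subsection{The residual representation.}\label{residual}

In this section, $w\in\{11,15\}$ is the weight of $f$ minus $1$, and
$\rb=\sigma\otimes\tau$. The tensor product of a symmetric form and an alternating form
is alternating. So $\rb$ takes values in $\GSp_{2n}(\overline\F_p)$, with multiplier
$\omega^w$. This multiplier is odd, whatever $\sigma(c)$ may be.

By Swinnerton-Dyer \cite{SD}, the prime $p$ is not exceptional for $f$, so
$\tau(G_{\Q(\zeta_p)})=\SL_2(\F_p)$. Every non-trivial quotient of this group has order
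divisible by $p$. By Goursat's lemma, the image of $G_{\Q(\zeta_p)}$ under
$(\sigma,\tau)$ is therefore $\sigma(G_{\Q(\zeta_p)})\times\SL_2(\F_p)$. It follows
that:

- the restriction of $\rb$ to $G_{\Q(\zeta_p)}$ is irreducible;

- the subgroup of $\rb(G_\Q)$ generated by the Sylow $p$-subgroups is
$1\otimes\SL_2(\F_p)$, and its irreducible constituents have dimension $2$.

\subsection{A crystalline lift at $p$.}

The obvious lift of $\rb$, an Artin representation tensored with the representation
attached to $f$, has repeated weights and is in general not crystalline. We construct
another lift of the restriction to $G_p$.

Let $L/\Q_p$ be unramified of degree $s$. Number its embeddings
$\iota_0,\dots,\iota_{s-1}$ by the powers of Frobenius. We identify characters of $G_L$
and of $L^*$ in such a way that $\chi$ is the norm on units. A character
$\theta:L^*\to\overline\F_p^*$ is given on units by $\overline\iota_0^{\,e}$, for some
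$e$ modulo $p^s-1$. Choose integers $a_i$ with $\sum a_ip^i\equiv e \pmod{p^s-1}$. Then
the formulas
\begin{equation}\label{char}
\widetilde\theta(u)=\prod_i\iota_i(u)^{a_i}\quad(u\in\cO_L^*),\qquad
\widetilde\theta(p)=[\theta(p)]
\end{equation}
define a crystalline lift of $\theta$ with weights $a_i$. The brackets denote the
Teichm\"uller lift.

\begin{lemma}\label{two}
Let $\theta$ be a character of $G_p$ of order at most $2$. For infinitely many
integers $m\geq1$, the representation $\theta\otimes\tau_{|G_p}$ has a crystalline lift
with determinant $\chi^w$ and weights $(-m,w+m)$, which becomes triangular over an
unramified extension.
\end{lemma}

\textit{Proof.} Suppose first that the representation is irreducible. It is then
induced from a character of the unramified quadratic extension. The determinant shows
that the exponent $e$ of this character is congruent to $w$ modulo $p-1$. So the
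congruence $-m+p(w+m)\equiv e\pmod{p^2-1}$ holds for all $m$ in a class modulo $p+1$.
Induce the lift (\ref{char}). The determinant obtained is $\chi^w$ times an unramified
character with trivial reduction. As $p$ is odd, an unramified twist removes this
character.

Suppose now that the representation is reducible. The weight of $f$ is at most $p+1$.
By theorems of Deligne and Fontaine (\cite{Ed}, th.\ 2.5 and 2.6), the representation is
an extension of a character $\psi_2$ by a character $\psi_1$, with
$\psi_1\psi_2^{-1}=\omega^w$ on inertia. Our choice of $f$ gives $\omega^w\neq\omega$,
so $H^2(G_p,\psi_1\psi_2^{-1})=0$.

For $m$ in a suitable class modulo $p-1$, there are crystalline lifts
$\widetilde\psi_1$, $\widetilde\psi_2$ of weights $w+m$, $-m$, with product $\chi^w$.
The vanishing of $H^2$ implies that the extension class lifts. The lifted extension is
crystalline, because the weight of $\widetilde\psi_1\widetilde\psi_2^{-1}$ is at least
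$2$. $\Box$

\begin{prop}\label{local}
The restriction $\rb_{|G_p}$ has a crystalline lift
$r:G_p\to\GSp_{2n}(\overline\Z_p)$ of multiplier $\chi^w$ which becomes triangular over
an unramified extension, and any two of whose weights differ by at least $2$.
\end{prop}

\textit{Proof.} The representation $\sigma_{|G_p}$ is semisimple and tame. It is an
orthogonal sum of representations $Y$ of three kinds:

(1) characters of order at most $2$;

(2) hyperbolic sums $X\oplus X^\vee$, with $X$ irreducible;

(3) irreducible orthogonal representations of dimension $>1$.

It is enough to lift each $Y\otimes\tau$, with its symplectic form, so that the weights
are at least $2$ apart and as large as we wish in absolute value. We can then treat the
summands one after another. In case (1), this is lemma \ref{two}.

In cases (2) and (3), we construct a crystalline orthogonal lift of $Y$. It is a sum of
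characters over an unramified extension, and its weights are as far as we wish from each
other and from $0$. We then tensor it with a fixed lift of $\tau_{|G_p}$ given by lemma
\ref{two}.

In case (2), we have $X=\Ind_L^{\Q_p}\theta$ with $L$ unramified. Take the sum of
$\Ind\,\widetilde\theta$ and its dual. The $a_i$ can be moved independently by multiples
of $p^s-1$.

In case (3), write $Y=\Ind_L^{\Q_p}\theta$ in the same way. The conjugates of $\theta$
are distinct, and $\theta^{-1}=\theta^\gamma$ for some
$\gamma\in\mathrm{Gal}(L/\Q_p)$ with $\gamma^2=1$. The quadratic characters of $L^*$ are
Galois invariant, so $\gamma\neq1$. Let $L_0$ be the fixed field of $\gamma$, of degree
$s_0=s/2$.

The character $\theta$ is trivial on the norms from $L$ to $L_0$. If it were non-trivial
on $L_0^*$, then $\Ind_L^{L_0}\theta$ would have trivial determinant and $Y$ would be
symplectic. Hence $\theta(p)=1$, and $e\equiv e_0(1-p^{s_0})$ for some integer $e_0$.
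Choose the $a_i$ so that
\[
a_{i+s_0}=-a_i,\qquad \sum_{i<s_0}a_ip^i\equiv e_0\pmod{p^{s_0}+1}.
\]
Then $\widetilde\theta$ lifts $\theta$ and is trivial on $L_0^*$. So
$\Ind\,\widetilde\theta$ carries a perfect invariant symmetric form. By Schur's lemma,
a multiple of this form lifts the form on $Y$. Finally, $a_0,\dots,a_{s_0-1}$ can be
moved independently by multiples of $p^{s_0}+1$. $\Box$

\vskip0.3cm

By lemma 1.4.3 of \cite{BLGGT}, the lift $r$ is potentially diagonalizable.

\subsection{The theorems of Barnet-Lamb, Gee, Geraghty and Taylor.}\label{cited}

We use the following special cases of results of \cite{BLGGT}. Let $M$ be a totally
real or imaginary CM field with $\zeta_p\notin M$. In the imaginary case, suppose that
the places above $p$ are split over the maximal totally real subfield. Fix an algebraic
multiplier unramified outside $p$.

Let $\overline r$ be a totally odd polarized representation of $G_M$ over
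$\overline\F_p$, unramified outside $p$ and irreducible on $G_{M(\zeta_p)}$. Let $d$ be
the largest dimension of an irreducible constituent of the subgroup of its image
generated by the Sylow $p$-subgroups. Suppose that $p\geq2(d+1)$. The image of
$G_{M(\zeta_p)}$ is then adequate (prop.\ 2.1.2). Global lifts are understood to be
polarized, with the fixed multiplier, and unramified outside $p$.

(A) (Th.\ 4.3.1.) Suppose that $M$ is imaginary. At one place in each conjugate pair
above $p$, choose a potentially diagonalizable local lift with distinct weights. Then
there is a global lift which lies, at each of these places, on the same component of the
potentially crystalline lifting ring as the chosen lift.

(B) (Th.\ 4.5.1, cor.\ 4.5.2, th.\ 5.5.1.) Consider a global lift which is potentially
diagonalizable above $p$, with distinct weights. It becomes automorphic over a finite
Galois extension of $M$ of the same type. This extension can be chosen linearly disjoint
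from any given finite extension. The lift belongs to a pure compatible system.

(C) (Th.\ 2.3.2.) Suppose that $M$ is imaginary, and let $r_1$ be an automorphic lift
which is crystalline above $p$. Consider the deformations which lie on the same
components as $r_1$ above $p$. Their universal ring is finite over $\Z_p$.

By \ref{residual}, the representation $\rb$ has $d=2$. So the condition on $p$ holds
however large $n$ is.

\subsection{Construction of the $p$-adic representation.}

In this subsection, $\cO$ is the ring of integers of a sufficiently large finite
extension of $\Q_p$. Consider the reduced, $\cO$-flat ring of crystalline lifts of
$\rb_{|G_p}$ to $\GSp_{2n}$, with the multiplier and weights of $r$. Let $R_p$ be the
irreducible component which contains $r$. We may assume that it is geometrically
irreducible.

Let $R$ be the universal ring for the deformations of $\rb$ to $\GSp_{2n}$ which have
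multiplier $\chi^w$, are unramified outside $p$, and lie on $R_p$ at $p$.

\begin{prop}\label{ring}
The ring $R$ is finite over $\cO$ and has dimension $1$.
\end{prop}

\textit{Proof.} The representation $\rb$ is odd and the weights of $r$ are distinct.
Irreducibility on $G_{\Q(\zeta_p)}$ gives $H^0(G_\Q,\mathfrak{sp}_{2n}^\vee(1))=0$.
Under these hypotheses, proposition 4.2.6 of \cite{BG} states that $\dim R\geq1$.

Let $M$ be an imaginary quadratic field in which $p$ splits. It is linearly disjoint from
the field $N$ cut out by $\rb$ and $\omega$, because $N$ is unramified outside $p$. The
restriction to $G_M$ of a symplectic representation of $G_\Q$ with odd multiplier is
polarized and totally odd.

By (A) and proposition \ref{local}, $\rb_{|G_M}$ has a lift $r_1$ which lies on the
component of $r$ at $p$. In particular, $r_1$ is crystalline. By (B), it becomes
automorphic over a CM extension $M'$ linearly disjoint from $MN$ over $M$. Let $R'$ be the
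ring of (C) for the restriction of $r_1$ to $G_{M'}$. It is finite over $\cO$.

The generic fibres of crystalline lifting rings are regular (\cite{Ki}), so their
irreducible components are disjoint. Let $v$ be a place of $M'$ above $p$. Restriction
maps the connected space $\mathrm{Spec}\,R_p[1/p]$ into a single component of the lifting
ring at $v$. This is the component of $r$, and hence that of $r_1$. As $R_p$ is reduced
and flat over $\cO$, restriction to $G_{M'}$ defines a map $R'\to R$.

Let $B$ be a quotient of $R/\m_{R'}R$ which is a domain. The corresponding deformation is
constant on $G_{M'}$, so it has finite image. Its traces are therefore algebraic over
$\F_p$. Since $\rb$ is absolutely irreducible and $p$ is odd, the traces generate $R$
topologically. So $B$ is the residue field. Thus $R/\m_{R'}R$ is Artinian, and $R$ is
finite over $R'$. $\Box$

\vskip0.3cm

It follows that $R$ has a point in $\overline\Z_p$. Let $\rho$ be the corresponding lift.
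It is geometric of conductor $1$, it has the weights of $r$, and it is potentially
diagonalizable.

\subsection{End of the proof of theorem \ref{main}.}

By (B), $\rho$ belongs to a pure compatible system $(\rho_\lambda)$ of semisimple
representations. It also becomes automorphic over a totally real Galois field $F$, over
which it stays irreducible.

Let us check that the system has conductor $1$. Let $\ell$ be a prime, possibly equal to
$p$. Let $F_\ell\subset F$ be the fixed field of a decomposition group at $\ell$. It has a
place $v$ with completion $\Q_\ell$, and the extension $F/F_\ell$ is solvable. By solvable
descent (\cite{BLGGT}, lemma 2.2.2), the restriction of $\rho$ to $G_{F_\ell}$ is attached
to a regular algebraic polarizable cuspidal representation $\pi$. By Chebotarev's
theorem, the restrictions of the $\rho_\lambda$ are attached to $\pi$ as well.

Local-global compatibility holds for $\pi$ at all finite places, including those above the
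residue characteristic of the coefficients (\cite{Car1}, \cite{Car2}). Applied to $\rho$,
it shows that $\pi_v$ is unramified. Applied to $\rho_\lambda$, it then shows that
$\rho_\lambda$ is unramified at $\ell$ if $\lambda\nmid\ell$, and crystalline at $\ell$ if
$\lambda\mid\ell$.

It remains to prove the last assertion. The weights of $\rho$ are at least $2$ apart, so
the automorphic representation over $F$ is slightly regular in the sense of Shin. His
construction (\cite{Sh}, \S\S6--7) gives the following. Over some number field $L$, the
twist of $\rho$ by an algebraic Hecke character is a subquotient of the cohomology of an
abelian scheme over a compact Shimura variety.

After enlarging $L$, the inverse of this Hecke character occurs, up to Tate twist, in the
cohomology of an abelian variety with complex multiplication. By the K\"unneth formula,
$\rho_{|G_L}$ is a subquotient of a Tate twist of the cohomology of a smooth projective
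$L$-scheme $X$. Now regard $X$ as a $\Q$-scheme. Its cohomology is the induced
representation, and $\rho$ embeds in $\Ind_L^\Q(\rho_{|G_L})$. $\Box$

\section{Application to number fields ramified at one prime.}

\begin{cor}\label{fields}
Let $p\geq13$. Let $K/\Q$ be a Galois extension unramified outside $p$, whose group
$\Gamma$ has order prime to $p$. Suppose that $\Gamma$ is a non-abelian simple group, or a
symmetric group $S_m$ with $m\geq4$. Then $K$ is contained in the field cut out by the
reduction of an irreducible representation with the three properties of theorem
\ref{main}.
\end{cor}

\textit{Proof.} Suppose first that $\Gamma=S_m$, and let $\sigma$ be the standard
representation of dimension $m-1$. It is orthogonal. The image of $G_{\Q(\zeta_p)}$
contains $A_m$, on which $\sigma$ is irreducible.

Suppose now that $\Gamma$ is simple. Then $K\cap\Q(\zeta_p)=\Q$. The number of solutions of
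$g^2=1$ in $\Gamma$ is $\sum_\psi\nu(\psi)\psi(1)$, where $\psi$ runs over the irreducible
characters and $\nu$ is the Frobenius--Schur indicator. This number exceeds $1$, since
$\Gamma$ has even order. So some non-trivial $\psi$ is orthogonal. Let $\sigma$ be its
reduction modulo $p$.

In both cases $\sigma$ is faithful, and theorem \ref{main} applies. If
$\sigma(g)\otimes\tau(g)=1$, then $\sigma(g)$ is a scalar. As $\Gamma$ has trivial centre,
$g$ fixes $K$. $\Box$

\begin{cor}
Let $K_0$ be a number field of degree $m\geq4$ and discriminant $\pm p$. Then $K_0$ is
contained in the field cut out by the reduction modulo $p$ of a pure compatible system of
conductor $1$ and dimension $2(m-1)$.
\end{cor}

\textit{Proof.} Minkowski's bound gives $p>\max(m,12)$. The inertia groups above $p$ in
the Galois closure are generated by transpositions. They generate the Galois group, because
$\Q$ has no non-trivial unramified extension. A transitive group generated by
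transpositions is $S_m$. Now apply corollary \ref{fields}. $\Box$

\vskip0.3cm

For instance, the quintic field of discriminant $1609$ is cut out by a system of conductor
$1$ and dimension $8$.

\section{Even and non-self-dual representations.}

We prove theorem \ref{second}, and we return to its notation. Put
$V'=V^\vee\overline\mu$ and $\rb=V\oplus V'$. By (a), $V$ and $V'$ are not isomorphic. The
torus $T=\{\mathrm{diag}(t1_n,1_n)\}$ of $\GSp_{2n}$ centralizes $\rb$. It splits
$\g=\mathfrak{sp}_{2n}$ into the Galois modules
\[
\g_1=\Sym^2V\otimes\overline\mu^{-1},\qquad \g_0=\mathrm{End}(V),\qquad \g_{-1}=\g_1^\vee .
\]
We count generators and relations separately in each degree, and then bound the dimension
of the ring of $T$-invariants.

\subsection{A lemma on graded rings.}

A complete local ring $R$ is called \emph{graded} if the rings $R/\m^s$ carry compatible
$\Z$-gradings. We write $R_0$ for the limit of their parts of degree $0$.

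\begin{lemma}\label{graded}
Let $P=\cO[[x_1,\dots,x_\alpha,y_1,\dots,y_\beta,z_1,\dots,z_\gamma]]$, where the $x_i$,
$y_i$, $z_i$ have degrees $1$, $-1$, $0$. Let $I\subset\m_P$ be generated by $r_1$ elements
of degree $1$, by $r_{-1}$ of degree $-1$ and by $r_0$ of degree $0$. If $\alpha>r_1$ and
$\beta>r_{-1}$, then
\[
\dim (P/I)_0\geq\alpha+\beta+\gamma-r_1-r_{-1}-r_0 .
\]
\end{lemma}

\textit{Proof.} The ring $(P/I)_0$ is Noetherian, being topologically generated by the
$z_i$ and the $x_iy_j$. An equation of degree $0$ lowers its dimension by at most $1$, so we
may assume that $r_0=0$. Let $D$ be the right-hand side. Let $f_i$ and $g_j$ be the
generators of $I$ of degrees $1$ and $-1$.

Introduce a variable $u$ of degree $0$, and put
\[
Q=P[[u]]/(f_i+ux_i,\ g_j+uy_j)_{i\leq r_1,\ j\leq r_{-1}} .
\]
Then $Q_0/uQ_0=(P/I)_0$. Let $\mathfrak P$ be the ideal of $Q$ generated by $p$ and all the
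$x_i$, $y_i$, $z_i$, and let $\mathfrak p=\mathfrak P\cap Q_0$. We have
$Q/\mathfrak P=Q_0/\mathfrak p=\F[[u]]$. It is therefore enough to show that $\mathfrak p$
has height at least $D$.

Modulo the square of $(p,x,y,z)$, each $f_i+ux_i$ is a linear form in the $x$'s. The minor
of these forms for $x_1,\dots,x_{r_1}$ is a monic polynomial in $u$, so it is non-zero. The
same holds for the $g_j+uy_j$. Hence $Q_{\mathfrak P}$ is regular, and
\[
p,\qquad z_1,\dots,z_\gamma,\qquad x_i\ (i>r_1),\qquad y_j\ (j>r_{-1})
\]
is a homogeneous regular system of parameters.

Consider the degree $0$ part of $Q_{\mathfrak P}/\mathfrak P^s=(Q/\mathfrak P^s)[1/u]$. It
is a quotient of $(Q_0)_{\mathfrak p}/\mathfrak p^s$. Its length is the number of monomials
of degree $0$ in these $D+1$ parameters with fewer than $s$ factors. At least one parameter
has degree $1$, and at least one has degree $-1$. So this number is at least a positive
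constant times $s^D$. By the Hilbert--Samuel theorem,
$\dim(Q_0)_{\mathfrak p}\geq D$. $\Box$

\subsection{Normalized lifts.}

We rigidify lifts by means of idempotents, as in chapter 1 of \cite{BC}. The algebra
$\Lambda=\cO[[G_S]]$ has an anti-involution $g^*=\mu(g)g^{-1}$. In any symplectic lift of
multiplier $\mu$, the element $a^*$ acts as the adjoint of $a$.

The quotient of $\Lambda$ by its radical is a product of simple algebras. Choose
$x\in\Lambda$ with $x^*=-x$, whose image is $1$ in $\mathrm{End}(V)$, $-1$ in
$\mathrm{End}(V')$ and $0$ in the other factors. The limit $y=\lim x^{p^m}$ satisfies
$y^3=y$ and $y^*=-y$. So $e=(y^2+y)/2$ is an idempotent with $ee^*=e^*e=0$. Lift the matrix
units of $\mathrm{End}(V)$ to matrix units $e_{ij}\in e\Lambda e$.

Call a lift $\rho:G_S\to\GSp_{2n}(A)$ of multiplier $\mu$ \emph{normalized} if
$\rho(e_{ij})$ is the elementary matrix $E_{ij}$ for all $i,j\leq n$.

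Every lift is strictly equivalent to a normalized one. Indeed, $eA^{2n}$ and $e^*A^{2n}$ are
complementary Lagrangians. Choose a generator $v$ of $e_{11}A^{2n}$ lifting the first basis
vector. Then take the basis $(e_{i1}v)$ of $eA^{2n}$ and the dual basis of $e^*A^{2n}$. The
only choice made is that of $v$. This has two consequences:

- over $\F[\epsilon]$, each strict equivalence class contains exactly one normalized lift;

- if a normalized lift extends along a surjection of Artinian rings, it has a normalized
extension.

Let $R$ be the universal ring of normalized lifts which are Fontaine--Laffaille at $p$. It is
topologically generated by the matrix entries of the universal lift, minus the
Teichm\"uller lifts of their reductions. Give these generators degree $1$ in the upper right
block, $-1$ in the lower left block, and $0$ in the diagonal blocks.

This makes $R$ a graded ring. To see this, let $\F'/\F$ be a finite extension. The
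Teichm\"uller lift of $t\in T(\F')$ acts on $R\otimes_\cO W(\F')$ by conjugation, and it
multiplies a monomial of degree $j$ by $[t]^j$. For $\F'$ large, this separates the finitely
many degrees which occur in $R/\m^s$.

The ring $R_0$ is topologically generated by the entries of the diagonal blocks, together
with the products of an upper right entry of some $\rho(g)$ and a lower left entry of some
$\rho(g')$. These are the traces of the elements $e_{ij}g$, $e_{ij}^*g$ and
$e_{ij}\,g\,e_{kl}^*\,g'$. Hence \emph{$R_0$ is topologically generated by traces}.

\subsection{Proof of theorem \ref{second}.}

We have $p\geq2w+3$, and the weights of $\rb$ are distinct. So the symplectic
Fontaine--Laffaille condition is formally smooth (\cite{Bo}). The module $\g$ has weights in
$[-w,w]$ and is itself Fontaine--Laffaille. The tangent space of the condition is
$H^1_f(G_p,\g)=\bigoplus_jH^1_f(G_p,\g_j)$. By \S4 of \cite{BK},
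\[
\dim H^1_f(G_p,\g_j)=\dim H^0(G_p,\g_j)+t_j ,
\]
where $t_j$ is the number of positive weights of $\g_j$.

We apply the obstruction theory of \S2.2 of \cite{CHT}, with this condition at $p$ and no
condition at the other primes of $S$. It gives groups $\mathcal H^i=\bigoplus_j\mathcal H^i_j$
and exact sequences
\begin{multline*}
0\to\mathcal H^1_j\to H^1(G_S,\g_j)\to H^1(G_p,\g_j)/H^1_f(G_p,\g_j)\\
\to\mathcal H^2_j\to H^2(G_S,\g_j)\to H^2(G_p,\g_j).
\end{multline*}
By the two properties of normalized lifts, $\mathcal H^1$ is the tangent space of $R$, and
the obstructions lie in $\mathcal H^2$.

Choose a minimal presentation $R=P/I$ with homogeneous variables. The obstruction map embeds
the dual of $I/\m_PI$ in $\mathcal H^2$. It is canonical, so it commutes with $T(\F')$ for
every $\F'$. Thus $P$ has $\dim\mathcal H^1_j$ variables of degree $j$. The ideal $I$ is
generated by homogeneous elements of degrees $-1$, $0$, $1$, at most $\dim\mathcal H^2_j$ of
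which have degree $j$.

The representations $V$ and $V(1)$ have different weights, so $\g_0^\vee(1)$ has no
invariants. By (b), neither has $\g_{\pm1}^\vee(1)$. By Poitou--Tate duality, the last arrow
of the exact sequence is then surjective. The local and global Euler characteristic formulas
now give
\[
\delta_j:=\dim\mathcal H^1_j-\dim\mathcal H^2_j=\dim H^0(G_S,\g_j)+t_j-\dim\g_j^{c=1}.
\]

As $\mu(c)=-1$, we have $\dim\g_{\pm1}^{c=1}=n^+n^-$. The weights of $\g_1$ are the
$h_i+h_j-w$ with $i\leq j$. So (c) gives $\delta_1\geq1$ and $\delta_{-1}\geq1$. Moreover
$H^0(G_S,\g)$ has dimension $1$, and both $\sum t_j$ and $\dim\g^{c=1}$ are equal to $n^2$.
Hence
\[
\delta_{-1}+\delta_0+\delta_1=1 .
\]
By lemma \ref{graded}, $\dim R_0\geq1$.

Choose an element $\xi$ of the maximal ideal of $R_0$ which is not nilpotent. There is a prime
$\mathfrak q$ of $R$ with $\xi\notin\mathfrak q$ and $\dim R/\mathfrak q=1$. The normalization
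$A$ of $R/\mathfrak q$ is a complete discrete valuation ring with finite residue field. Let
$\rho$ be the corresponding lift.

If $A$ has characteristic $0$, we are in case (i). Otherwise $A=\F'[[t]]$, and $\xi$ has
non-zero image in $tA$. Since $R_0$ is topologically generated by traces, some trace does not
lie in $\F'$. This is case (ii). $\Box$

\subsection{The case of dimension $2$.}

\begin{cor}\label{even}
Let $V$ be an even, absolutely irreducible representation of $G_S$ of dimension $2$ over
$\F$, which is not dihedral. Suppose that it is Fontaine--Laffaille with weights $(0,k-1)$,
where $3\leq k\leq(p-3)/2$. Then $V\oplus V(1)$ has a lift $\rho:G_S\to\GSp_4(A)$ as in
theorem \ref{second}, with weights $(0,1,k-1,k)$. In case (i), $\rho$ is absolutely
irreducible.
\end{cor}

\textit{Proof.} Write $\det V=\overline\varepsilon\omega^{k-1}$, and let $\varepsilon$ be the
Teichm\"uller lift of $\overline\varepsilon$. Take $w=k$ and $\mu=\varepsilon\chi^k$. Then
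$\mu$ is odd and $V'=V(1)$. Condition (a) holds because $k\geq3$. Condition (b) holds because
$V$ is not dihedral. For (c), we have $n^+n^-=0$, and the sums $h_i+h_j$ satisfy
$0<k-1<w<2k-2$.

Suppose that $A$ has characteristic $0$ and that $\rho$ is not absolutely irreducible. One of
its constituents is then an even crystalline lift of $V$ with distinct weights. Calegari
\cite{Ca} proves that no such lift exists if $p>7$, if $V$ is absolutely irreducible and not
dihedral, and if $V_{|G_p}$ is not a twist of an extension of $1$ by $\omega$. The first and
the last of these conditions follow from the bounds on $k$. $\Box$

\vskip0.3cm

\textit{Remark.} Theorem \ref{second} also applies without self-duality. For example, let
$n=3$ and $w=5$, and let $V$ have weights $(0,3,4)$. Then (a) holds, and so does (c), since
each inequality holds for three pairs and $n^+n^-\leq2$. Condition (b) holds as soon as $V$
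is not a twist of its dual.

\end{document}
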